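\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\clb}{\mathcal{B}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bn}{\mathfrak{B}^n_0}
\DeclareMathOperator{\ran}{ran}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{\sc Remark}
\newtheorem{Example}[Theorem]{\sc Example}

\begin{document}

\title[Commutant lifting by averaging]{Commutant lifting in several variables by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A20, 47A13, 30H10}
\keywords{Commutant lifting theorem, isometric dilation, commuting isometries,
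Wold decomposition, von Neumann inequality.}

\begin{abstract}
We give a short proof of the commutant lifting theorem of Das and Panja for
commuting contractions with pure product and vanishing pairwise defect operators.
A given operator is first lifted so as to commute with the product of the
dilating isometries, and is then averaged so as to commute with each of them. The
proof uses only the Wold decomposition and weak compactness, and it applies to
every isometric dilation in the class. We also include brief proofs of the
accompanying dilation theorems and of the von Neumann inequality on a variety.
\end{abstract}

\maketitle

\section{Introduction}

Every contraction on a Hilbert space has an isometric dilation (see \cite{NF}),
and so does every commuting pair of contractions, by a theorem of Ando
\cite{Ando}. Parrott \cite{Par} showed that a commuting triple need not have one.
The commutant lifting theorem, found by Sarason \cite{Sara} and proved in general
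by Sz.-Nagy and Foias \cite{NF}, has a similar history. It lifts any operator
commuting with a contraction to an operator of the same norm commuting with the
dilation, and its analogue for tuples is false (M\"uller \cite{Mul}). Positive
results on the polydisc therefore usually place a condition on the operator to be
lifted, such as the positive decomposition of Ball, Li, Timotin and Trent
\cite{BLTT}, or commutation with an adjoint as in \cite{GS, Tom}. Das and Panja
\cite{DP} found a class of tuples for which no such condition is needed. The
purpose of this article is to give a simple proof of their theorem.

We first fix the notation, which is largely that of \cite{DP}. Let $n\ge 2$. For
$A\in\clb(\clh)$ put $C_A(X)=AXA^*$. For a contraction $A$ put
$D_A=(I-AA^*)^{1/2}$ and $\cld_A=\overline{\ran}\,D_A$, and call $A$ \emph{pure}
if $A^{*k}\to0$ strongly. The class $\Bn(\clh)$ consists of the tuples
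$T=(T_1,\dots,T_n)$ of commuting contractions on $\clh$ such that
$P_T:=T_1\cdots T_n$ is pure and $(I-C_{T_i})(I-C_{T_j})(I)=0$ for $i\ne j$. The
latter condition can be written as
\begin{equation}\label{class}
T_iD_{T_j}^2T_i^*=D_{T_j}^2\qquad(i\neq j).
\end{equation}
A \emph{BCL $n$-tuple}, named after Berger, Coburn and Lebow \cite{BCL}, is a
tuple $(M_{\Phi_1},\dots,M_{\Phi_n})$ of commuting isometric multiplication
operators on a Hardy space $H^2_\cle(\D)$ whose product is the shift $M_z$. Each
$T\in\Bn(\clh)$ has an isometric dilation which is a BCL $n$-tuple in
$\Bn(H^2_\cle(\D))$. The main theorem of \cite{DP} concerns such dilations.

\begin{Theorem}[{\cite[Theorems 1.2 and 4.7]{DP}}]\label{main}
Suppose that $T\in\Bn(\clh)$ has the BCL $n$-tuple
$(M_{\Phi_1},\dots,M_{\Phi_n})\in\Bn(H^2_\cle(\D))$ as an isometric dilation,
with dilation map $\Pi$. For every $X\in\clb(\clh)$ commuting with
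$T_1,\dots,T_n$ there is $\Theta\in H^\infty_{\clb(\cle)}(\D)$ such that
\[
\Pi X^*=M_\Theta^*\Pi,\qquad \|M_\Theta\|=\|X\|,\qquad
M_\Theta M_{\Phi_i}=M_{\Phi_i}M_\Theta\quad(i=1,\dots,n).
\]
\end{Theorem}

The only earlier proof that we know is the one in \cite{DP}. It works with one
explicit dilation. It describes the commutant of that dilation, splits $I-XX^*$
into $n$ positive operators, builds a colligation from each of them, extends the
colligations so that they commute with auxiliary unitaries, and obtains $\Theta$
from their transfer functions.

Our proof, given in Theorem~\ref{CLT}, needs none of these steps. We lift $X$ for
the single isometry $S=V_1\cdots V_n$, where $V_i=M_{\Phi_i}$. This lift need not
commute with the $V_i$. However, the dilation space is a sum of $n$ pieces, on the
$j$th of which all $V_i$ with $i\ne j$ are unitary. Conjugation by these $V_i$
preserves the lifting property on that piece, so we may average over them. The
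averaged operators turn out to be supported on mutually orthogonal subspaces, and
their sum is the required lift. No formula for the dilation or for $\Pi$ is used.

The contribution of this article is this reduction to one variable; the tools are
known. The decomposition into $n$ pieces is the block diagonal form in
\cite[Section 2]{DP}, which builds on the case $n=2$ in \cite{HQY}. The averaging
is that of the Markov--Kakutani fixed point theorem, and Arveson \cite{Arv} used
averaging in a similar way to pass from triangular operators to analytic Toeplitz
operators. We include a proof of the classical one variable theorem, so that the
whole argument is on the page.

Section~\ref{Sec2} contains the two lemmas needed for Theorem~\ref{main}. In
Section~\ref{Sec3} we construct the dilation and deduce the von Neumann inequality
of \cite[Theorem 1.1]{DP}; the proof of Theorem~\ref{main} does not depend on that
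section. Section~\ref{Sec4} contains the lifting theorem and its consequence for
$(n+1)$-tuples, \cite[Theorem 1.3]{DP}. Two examples are given in
Section~\ref{Sec5}.

\section{Preparatory results}\label{Sec2}

Hilbert spaces are complex and non-zero, and subspaces are closed.

\subsection{Isometric dilation}
As in \cite[Section 2.1]{DP}, a tuple $V$ of commuting isometries on $\clk$ is an
\emph{isometric dilation} of $T$ if there is an isometry $\Pi:\clh\to\clk$, the
\emph{dilation map}, with $\Pi T_i^*=V_i^*\Pi$ for all $i$. Identifying $\clh$ with
$\Pi\clh$, we may assume that $\clh\subseteq\clk$ and $V_i^*|_\clh=T_i^*$. A
\emph{lift} of $X\in\clb(\clh)$ is then an operator $Y\in\clb(\clk)$ with
$Y^*|_\clh=X^*$.

\subsection{Commuting isometries in $\Bn(\clk)$}
Recall the Wold decomposition \cite[Theorem I.1.1]{NF}. For an isometry $S$ on
$\clk$, the subspace $\bigoplus_{k\ge0}S^k(\ker S^*)$ reduces $S$ to a pure
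isometry. Its orthogonal complement is $\bigcap_{k\geq 0}S^k\clk$, on which $S$ is
unitary.

\begin{Lemma}\label{Wold}
Let $V\in\Bn(\clk)$ be a tuple of isometries. Then
$\clk=\clk_1\oplus\dots\oplus\clk_n$, where each $\clk_j$ reduces $V_1,\dots,V_n$,
the isometry $V_j|_{\clk_j}$ is pure, and $V_i|_{\clk_j}$ is unitary for $i\ne j$.
\end{Lemma}

\begin{proof}
Let $\clk_j=\bigoplus_{k\ge0}V_j^k(\ker V_j^*)$, which reduces $V_j$ to a pure
isometry, and let $i\ne j$. Since $D_{V_j}^2$ is the projection onto $\ker V_j^*$,
condition \eqref{class} says that $V_i(\ker V_j^*)=\ker V_j^*$. Hence
$V_i\clk_j=\clk_j$, and so $\clk_j$ reduces $V_i$ to a unitary. In particular,
$\clk_j\subseteq\bigcap_kV_i^k\clk=\clk_i^\perp$. The orthogonal complement of
$\clk_1\oplus\dots\oplus\clk_n$ reduces every $V_i$ to a unitary. It is therefore
$\{0\}$, because $P_V$ is pure.
\end{proof}

\subsection{Lifting in one variable}
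The next lemma is the commutant lifting theorem of Sz.-Nagy and Foias
\cite[Theorem II.2.3]{NF} for a pure isometry, stated for adjoints. The proof is
the classical one step extension; compare \cite{NF, DMP}.

\begin{Lemma}\label{one}
Let $S$ be a pure isometry on $\clk$, and let $\clh\subseteq\clk$ be invariant
under $S^*$. Every contraction $A$ on $\clh$ commuting with $S^*|_\clh$ extends to
a contraction on $\clk$ commuting with $S^*$.
\end{Lemma}

\begin{proof}
The subspace $\clh_1=\{f\in\clk:S^*f\in\clh\}$ contains $\clh$ and is invariant
under $S^*$. Put $B=AS^*|_{\clh_1}:\clh_1\to\clh$ and $R=(I-B^*B)^{1/2}$. For
$h\in\clh$ we have $Bh=S^*Ah$, so
\[
\|(I-SS^*)Ah\|^2=\|Ah\|^2-\|Bh\|^2\le\|Rh\|^2 .
\]
Thus there is a contraction $\Gamma:\clh_1\to\ker S^*$ with
$\Gamma Rh=(I-SS^*)Ah$ for $h\in\clh$; take $\Gamma=0$ on the orthogonal
complement of $R\clh$. Set $A_1=\Gamma R+SB$. Then $A_1h=Ah$ for $h\in\clh$, and
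for $f\in\clh_1$,
\[
S^*A_1f=AS^*f=A_1S^*f,\qquad \|A_1f\|^2\le\|Rf\|^2+\|Bf\|^2=\|f\|^2 .
\]
So $A_1$ is a contraction of $\clh_1$ into itself which extends $A$ and commutes
with $S^*|_{\clh_1}$. Repeating this step extends $A$ successively to the spaces
$\clh_k=\{f:S^{*k}f\in\clh\}\supseteq\ker S^{*k}$. Their union is dense since $S$
is pure, and the lemma follows by continuity.
\end{proof}

\section{Isometric dilation and von Neumann inequality for $\Bn(\clh)$}\label{Sec3}

The construction below is that of \cite[Theorems 3.1 and 3.2]{DP}, with a slightly
simpler dilation map. It uses It\^o's theorem that commuting isometries extend to
commuting unitaries on a larger Hilbert space \cite[Proposition I.6.2]{NF}.

\begin{Theorem}\label{dil}
Every $T\in\Bn(\clh)$ has an isometric dilation which is a BCL $n$-tuple in
$\Bn(H^2_\cle(\D))$ for some Hilbert space $\cle$. If all $\cld_{T_j}$ are finite
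dimensional, one can take $\cle=\bigoplus_j\cld_{T_j}$.
\end{Theorem}

\begin{proof}
By \eqref{class}, the maps $D_{T_j}h\mapsto D_{T_j}T_i^*h$ $(i\ne j)$ define
commuting isometries on $\cld_{T_j}$. Extend them to commuting unitaries $W_{ij}$
on a space $\cle_j\supseteq\cld_{T_j}$; in finite dimensions they are unitary
already. Put $W_{jj}=\prod_{i\ne j}W_{ij}^*$, so that
$W_{jj}D_{T_j}P_T^*=D_{T_j}T_j^*$. On $\cle=\bigoplus_j\cle_j$, let
$U_i=\bigoplus_jW_{ij}^*$, let $P_i$ be the projection onto $\cle_i$, and set
\[
\Phi_i(z)=U_i(P_i^\perp+zP_i).
\]
The $U_i$ and $P_j$ all commute and $U_1\cdots U_n=I$, so the $M_{\Phi_i}$ are
commuting isometries with product $M_z$. They satisfy \eqref{class}, because
$\ker M_{\Phi_j}^*=\cle_j$ and $M_{\Phi_i}\cle_j=\cle_j$ for $i\ne j$.

Define $\Lambda:\clh\to\cle$ by $\Lambda h=(D_{T_1}h,\dots,D_{T_n}h)$. Telescoping
and \eqref{class} give
\[
I-P_TP_T^*=\sum_{j}C_{T_1\cdots T_{j-1}}(D_{T_j}^2)=\sum_jD_{T_j}^2=\Lambda^*\Lambda .
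\]
As $P_T$ is pure, $\Pi h=\sum_{k\ge0}z^k\Lambda P_T^{*k}h$ is an isometry. By the
choice of the $W_{ij}$,
\[
\Lambda T_i^*=U_i^*(P_i^\perp\Lambda+P_i\Lambda P_T^*).
\]
Applied to $P_T^{*k}h$, this says that $\Pi T_i^*h$ and $M_{\Phi_i}^*\Pi h$ have the
same $k$th coefficient.
\end{proof}

A variety in $\C^n$ is \emph{symmetric} if its set of points with non-zero
coordinates is invariant under
$(z_1,\dots,z_n)\mapsto(1/\bar z_1,\dots,1/\bar z_n)$.

\begin{Theorem}\label{vN}
Let $T\in\Bn(\clh)$ have finite dimensional defect spaces $\cld_{T_j}$. There is a
symmetric variety $W\subseteq\C^n$, which is a finite union of complex lines, such
that $\|p(T)\|\le\sup_{W\cap\overline{\D}^n}|p|$ for all $p\in\C[z_1,\dots,z_n]$.
\end{Theorem}

\begin{proof}
Let $M$ be the dilation above, with $\dim\cle<\infty$. Diagonalizing the $U_i$ and
$P_i$ simultaneously, we see that $M$ is a finite direct sum of tuples
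$(\lambda_1I,\dots,\lambda_jM_z,\dots,\lambda_nI)$ on $H^2(\D)$, with all
$|\lambda_i|=1$. On such a summand, the norm of $p(M)$ is the supremum of $|p|$
over the part in $\overline{\D}^n$ of the symmetric line
$\{z:z_i=\lambda_i\text{ for }i\ne j\}$. Let $W$ be the union of these lines, and
use $p(T)=\Pi^*p(M)\Pi$.
\end{proof}

\section{Commutant lifting theorem for $\Bn(\clh)$}\label{Sec4}

We now prove the main theorem. It contains Theorem~\ref{main}: if $V$ is a BCL
$n$-tuple, then the operator $Y$ below commutes with $M_z$, and so it is a
multiplication operator $M_\Theta$.

\begin{Theorem}\label{CLT}
Let $V\in\Bn(\clk)$ be an isometric dilation of $T\in\Bn(\clh)$. Every
$X\in\clb(\clh)$ commuting with $T_1,\dots,T_n$ has a lift $Y\in\clb(\clk)$ which
commutes with $V_1,\dots,V_n$ and satisfies $\|Y\|=\|X\|$.
\end{Theorem}

\begin{proof}
We may assume that $\|X\|=1$. Put $S=V_1\cdots V_n$. By Lemma~\ref{one}, $X^*$
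extends to a contraction $Z$ on $\clk$ commuting with $S^*$. Let $E_j$ be the
projection onto the subspace $\clk_j$ of Lemma~\ref{Wold}. Fix $j$, and consider
\[
\clc_j=\{A\in\clb(\clk):\ \|A\|\le1,\ \ \ran A\subseteq\clk_j,\ \ AS^*=S^*A,\ \
A|_\clh=E_jX^*\}.
\]
This set is convex and compact in the weak operator topology, and it contains
$E_jZ$.

For $i\ne j$, the map $C_{V_i}:A\mapsto V_iAV_i^*$ sends $\clc_j$ into itself.
Indeed, the conditions on the norm and the range are clearly preserved. On $\clk_j$
the operator $V_i$ is the inverse of $V_i^*$, so it commutes there with $S^*$, and
hence $V_iAV_i^*$ commutes with $S^*$. Finally, for $h\in\clh$,
\[
V_iAV_i^*h=V_iE_jX^*T_i^*h=V_iE_jT_i^*X^*h=V_iV_i^*E_jX^*h=E_jX^*h .
\]

The maps $C_{V_i}$ commute with one another and are weak operator continuous. The
averages
\[
A^{(N)}=\Big(\prod_{i\ne j}\frac1N\sum_{k=0}^{N-1}C_{V_i}^{\,k}\Big)(E_jZ)
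\]
lie in $\clc_j$ and satisfy $\|C_{V_i}(A^{(N)})-A^{(N)}\|\le2/N$ for $i\neq j$. Any
weak operator cluster point $A_j\in\clc_j$ of this sequence therefore satisfies
\begin{equation}\label{fixed}
V_iA_jV_i^*=A_j\qquad(i\ne j).
\end{equation}

We draw two conclusions from \eqref{fixed}. First, for $i\ne j$ and $f\in\clk_i$,
\[
\|A_jf\|=\|V_i^kA_jV_i^{*k}f\|\le\|V_i^{*k}f\|\to0\qquad(k\to\infty).
\]
Thus $A_j=E_jA_jE_j$. Second, multiplying \eqref{fixed} on the left by $V_i^*$
shows that $A_j$ commutes with $V_i^*$ for $i\ne j$. It also commutes with $V_j^*$,
because it commutes with $S^*$ and, on $\clk_j$, the operator $V_j^*$ is the product
of $S^*$ and the inverses of the $V_i^*$ $(i\ne j)$.

Now define $Y$ by $Y^*=A_1+\dots+A_n$. This is an orthogonal direct sum of
contractions, so $\|Y\|\le1$. It commutes with every $V_i^*$, and
$Y^*h=\sum_jE_jX^*h=X^*h$ for $h\in\clh$. Hence $Y$ is a lift of $X$ commuting with
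$V_1,\dots,V_n$, and $\|Y\|=1$.
\end{proof}

The consequence for $(n+1)$-tuples follows by a standard argument; compare
\cite[Proposition 4.9]{DP}.

\begin{Theorem}\label{plusone}
If $T\in\Bn(\clh)$ and a contraction $T_{n+1}$ commutes with $T_1,\dots,T_n$, then
$(T_1,\dots,T_{n+1})$ has an isometric dilation and satisfies the von Neumann
inequality on $\overline{\D}^{n+1}$.
\end{Theorem}

\begin{proof}
Theorems~\ref{dil} and \ref{CLT} give an isometric dilation $V$ of $T$ on a space
$\clk$ and a contractive lift $Y$ of $T_{n+1}$ commuting with $V$. Put
$R=(I-Y^*Y)^{1/2}$ and $\clr=\overline{\ran}\,R$. Since
$\|RV_if\|^2=\|f\|^2-\|V_iYf\|^2=\|Rf\|^2$, the maps $V_i':Rf\mapsto RV_if$ define
commuting isometries on $\clr$. On $\clk\oplus\clr\oplus\clr\oplus\cdots$, the
operators
\[
V_i\oplus V_i'\oplus V_i'\oplus\cdots\quad(i=1,\dots,n),\qquad
(f,r_1,r_2,\dots)\mapsto(Yf,Rf,r_1,r_2,\dots)
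\]
are commuting isometries whose adjoints extend $V_1^*,\dots,V_n^*,Y^*$. This is the
required dilation. The inequality follows from It\^o's theorem and the spectral
theorem.
\end{proof}

\section{Examples}\label{Sec5}

The first example shows that the one variable theorem alone does not give
Theorem~\ref{CLT}, and illustrates the effect of averaging.

\begin{Example}
Let $U=\operatorname{diag}(1,1,-1)$, let $V=(M_{zU},M_U)$ on $H^2_{\C^3}(\D)$, and
let $\clh$ be the space of constants. Then $V$ is a BCL pair in
$\mathfrak B^2_0(H^2_{\C^3}(\D))$ which dilates $T=(0,U)$. Let
$X=\operatorname{diag}(1,0,0)$, and let $L$ annihilate the basis vector $e_1$ and
interchange $e_2$ and $e_3$. Then $M_{X+zL}$ is a lift of $X$ of norm one commuting
with $V_1V_2=M_z$. It does not commute with $V_2$, since $U(X+zL)U^*=X-zL$. The
averaging removes the term $zL$ and leaves the commuting lift $M_X$.
\end{Example}

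The second example shows that dilations have to be understood as in
Section~\ref{Sec2}, that is, with $\clh$ invariant under the adjoints.

\begin{Example}
Let $V=(M_z,I,\dots,I)$ on $H^2_{\C^2}(\D)$, and let $\clh$ be spanned by $e_1$ and
$ze_2$. For $T=(0,I,\dots,I)\in\Bn(\clh)$, the compression of $p(V)$ to $\clh$ is
$p(T)$ for every polynomial $p$. Every operator on $\clh$ commutes with $T$.
However, an operator $X$ with $X^*e_1=ze_2$ has no lift commuting with $M_z$,
because the adjoint of such a lift would map constants to constants.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Ando} T. Ando, \emph{On a pair of commutative contractions}, Acta Sci.
Math. (Szeged) \textbf{24} (1963), 88--90.

\bibitem{Arv} W. Arveson, \emph{Interpolation problems in nest algebras}, J. Funct.
Anal. \textbf{20} (1975), 208--233.

\bibitem{BLTT} J. A. Ball, W. S. Li, D. Timotin and T. T. Trent, \emph{A commutant
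lifting theorem on the polydisc}, Indiana Univ. Math. J. \textbf{48} (1999),
653--675.

\bibitem{BCL} C. A. Berger, L. A. Coburn and A. Lebow, \emph{Representation and
index theory for $C^*$-algebras generated by commuting isometries}, J. Funct. Anal.
\textbf{27} (1978), 51--99.

\bibitem{DP} B. K. Das and S. Panja, \emph{Isometric dilation and Sarason's
commutant lifting theorem in several variables}, arXiv:2301.09153.

\bibitem{DMP} R. G. Douglas, P. S. Muhly and C. Pearcy, \emph{Lifting commuting
operators}, Michigan Math. J. \textbf{15} (1968), 385--395.

\bibitem{GS} D. Ga\c{s}par and N. Suciu, \emph{On the intertwinings of regular
dilations}, Ann. Polon. Math. \textbf{66} (1997), 105--121.

\bibitem{HQY} W. He, Y. Qin and R. Yang, \emph{Numerical invariants for commuting
isometric pairs}, Indiana Univ. Math. J. \textbf{64} (2015), 1--19.

\bibitem{Mul} V. M\"uller, \emph{Commutant lifting theorem for $n$-tuples of
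contractions}, Acta Sci. Math. (Szeged) \textbf{59} (1994), 465--474.

\bibitem{Par} S. Parrott, \emph{Unitary dilations for commuting contractions},
Pacific J. Math. \textbf{34} (1970), 481--490.

\bibitem{Sara} D. Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans.
Amer. Math. Soc. \textbf{127} (1967), 179--203.

\bibitem{NF} B. Sz.-Nagy and C. Foias, \emph{Harmonic Analysis of Operators on
Hilbert Space}, North-Holland, Amsterdam, 1970.

\bibitem{Tom} N. Tomar, \emph{Intertwining of $*$-regular $q$-isometric dilations},
arXiv:2606.15326.

\end{thebibliography}

\end{document}
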